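# The smoothness theorem for BV and framed $E_2$-algebras in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terilla proved that a differential BV algebra in characteristic zero has a versal solution of the quantum master equation if and only if its $\hbar$-spectral sequence degenerates. We prove this over every commutative ring, with divided powers, for all algebras over the framed little disks operad, and one page of the spectral sequence at a time. In characteristic $p$, the previous result for such algebras covered only the classical brackets of arity less than $p$. We also determine exactly which Kuranishi maps of differential BV algebras are compatible with degeneration. In characteristic zero we bound the codimension of the Kuranishi space without any degeneration hypothesis.

## 1. Introduction

Let $(V,Q,\Delta)$ be a differential BV (dBV) algebra. Put $H=H(V,Q)$ and $K=Q+\hbar\Delta$. Let $d_1,d_2,\dots$ be the differentials of the $\hbar$-adic spectral sequence of $(V[[\hbar]],K)$. *Degeneration* means that they all vanish.

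### Known results

In characteristic zero, Terilla [T] proved that degeneration is equivalent to the existence of a versal solution of $K\Gamma+\frac12[\Gamma,\Gamma]=0$. Katzarkov, Kontsevich and Pantev [KKP] proved that degeneration makes the associated Lie algebras homotopy abelian. This was extended to commutative $BV_\infty$-algebras [BL, Ba] and to Calabi–Yau algebras and categories [Tu, I].

The most general result I know is due to Cirici and Horel [CH, Theorems 1.1 and 1.2]. Let $V$ be a framed $E_2$-algebra over a field, satisfying degeneration. They prove:

* in characteristic zero, the classical and quantum Lie algebras of $V$ are quasi-abelian, the latter even as a gravity algebra;
* in characteristic $p$, the classical Lie algebra is quasi-abelian **up to arity $p-1$**.

For Calabi–Yau *varieties* in characteristic $p$ there are unobstructedness theorems of Schröer [S], Ekedahl–Shepherd-Barron [ES] and Brantner–Taelman [BT]. The idea of using divided powers comes from these papers. Moore [M] mentions forthcoming work of Brantner, Devalapurkar and Horel on some Calabi–Yau categories in characteristic $p$. I have not seen that work.

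### New results

Let $R$ be any commutative ring. A *framed $E_2$-algebra* is an algebra over the normalized singular chains $C_*(fD_2;R)$ of the framed little disks operad. Let $V$ be a dBV algebra or a framed $E_2$-algebra over $R$, graded by $\mathbb Z$ or $\mathbb Z/2$.

Then $(V,Q)$ has $L_\infty$ brackets $\ell_k$, and $(V[[\hbar]],K)$ has quantum brackets $\ell^\hbar_k$ (see §2). For a dBV algebra, both are the usual bracket when $k=2$ and are zero when $k>2$. Call $V$ *split* if $(V,Q)$ contracts onto $H$. This is automatic over a field.

Let $1\le r\le\infty$. A *versal solution of order $r$* is a sequence of even, graded symmetric, multilinear maps $f_n\colon H^{\otimes n}\to V[[\hbar]]$, for $1\le n\le r+1$, such that $f_1 \bmod\hbar$ chooses cocycle representatives and

$$
Kf_n(x_1,\dots,x_n)+\sum_{\pi}\pm\,\ell^\hbar_{|\pi|}\bigl(f_{|B|}(x_B):B\in\pi\bigr)\equiv0 \pmod{\hbar^{\,r+2-n}}. \tag{$E_n$}
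$$

Here $\pi$ runs over partitions of $\{1,\dots,n\}$ into at least two blocks, and the signs are Koszul signs. Congruence modulo $\hbar^\infty$ means equality.

If $H$ has a basis $e_l$ with dual coordinates $t_l$, then $(E_n)$ is the order $n$ part of the quantum master equation for the divided power series
$$\Gamma=\sum_\alpha \pm f_{|\alpha|}(e^\alpha)\,t^\alpha/\alpha!.$$
For a dBV algebra in characteristic zero and $r=\infty$, this is exactly Terilla's notion.

**Theorem A.** *Let $V$ be a split dBV algebra or a split framed $E_2$-algebra over any commutative ring, and let $1\le r\le\infty$. The following are equivalent:*

1. *$d_j=0$ for all $1\le j\le r$;*
2. *there is a versal solution of order $r$.*

*In that case the brackets $m_n$ transferred to $H$ vanish for $2\le n\le r+1$. If $r=\infty$, both $V$ and $V[[\hbar]]$ receive $L_\infty$ quasi-isomorphisms from abelian $L_\infty$-algebras.*

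The next theorem shows that neither the divided powers nor the bound $r+1$ can be improved. For $\mathbb Z$-graded $V$, ordinary deformations are governed by a Kuranishi map $\kappa\colon H^2\to H^3$, recalled in §5.

**Theorem B.** *Suppose $\frac12\in R$ and $1\le r\le\infty$. Let $f=\sum_{|\alpha|\ge2}c_\alpha t^\alpha\in R[[t_1,\dots,t_a]]^b$. Then $f$ is the Kuranishi map of a split $\mathbb Z$-graded dBV algebra with $d_j=0$ for $1\le j\le r$ if and only if*
$$\alpha!\,c_\alpha=0\qquad\text{for all }|\alpha|\le r+1 .$$
*The condition is also necessary for split framed $E_2$-algebras over any ring.*

Thus, over a field of odd characteristic $p$, the Kuranishi maps of degenerate dBV algebras are **exactly** the series with components in $(t_1^p,\dots,t_a^p)$. Over a torsion-free ring the condition with $r=\infty$ forces $\kappa=0$.

We also remove the arity bound of [CH] in their own $\infty$-operadic formulation.

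**Theorem C.** *Let $V$ be a framed $E_2$-algebra over any field, with homotopically trivial circle action. Then $V$ and $V^{hS^1}$ are quasi-abelian as shifted Lie algebras, in the sense of [CH].*

Finally, in characteristic zero, degeneration is the case $\rho=0$ of an inequality. Let $\rho$ be the total rank of the differentials $d_j$ from even to odd classes, defined precisely in §7.

**Theorem D.** *Let $V$ be any dBV algebra over a field of characteristic zero with $\dim H<\infty$. Its Kuranishi space has codimension at most $\rho$ in $H^{\mathrm{even}}$. For every $\rho$ this bound is attained.*

Terilla's proof uses $e^{\Gamma/\hbar}$, which needs a strictly commutative product. The proof in [CH] needs the group algebra of $\Sigma_n$ to be semisimple. Our proof of Theorem A needs neither. The universal obstruction lies in a complex built from configuration spaces of at least two *labelled* points. The circle acts freely on these spaces, so the obstruction is $\hbar$-torsion. The same freeness underlies the gravity operad [G2, W].

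## 2. The brackets

Operads are homologically graded and have no operations of arity zero. They act on $\mathbb Z/2$-graded complexes through parity. The variable $\hbar$ has homological degree $-2$. Our $L_\infty$ brackets are odd and graded symmetric.

A dBV algebra is a unital graded commutative algebra with an odd derivation $Q$ and an odd operator $\Delta$. One requires that $Q^2=\Delta^2=Q\Delta+\Delta Q=0$ and that
$$[v,w]=\Delta(vw)-\Delta(v)w-(-1)^{|v|}v\Delta(w)$$
be a biderivation. Such an algebra is an algebra over $H_*(fD_2;R)$ [Co, G1].

Let $P$ denote either $H_*(fD_2;R)$ or $C_*(fD_2;R)$. In the second case, $\Delta\in P(1)$ is the singular $1$-simplex given by the rotation loop. It satisfies $\Delta^2=0$: the rotation group is commutative, so the two shuffle terms cancel. In both cases $P$ is nonnegatively graded.

Let $\Delta_0$ act on $P(k)$ by composing $\Delta$ at the output, and let $\Delta_1,\dots,\Delta_k$ act at the inputs.

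**Lemma 1.** *For $k\ge2$, the homology $H_*(P(k))$ is a free module over the exterior algebra $\Lambda[\Delta_0,\dots,\Delta_k]$, with generators in degrees $\le k-2$.*

*Proof.* Let $M_k$ be the space of ordered configurations of $k-2$ points in $\mathbb C\setminus\{0,1\}$. To framed disks with centres $z_1,\dots,z_k$, associate the $k$ framings, the direction of $z_2-z_1$, and the points $(z_j-z_1)/(z_2-z_1)$ for $j\ge3$. This is a homotopy equivalence
$$fD_2(k)\to (S^1)^{k+1}\times M_k.$$
It is equivariant for the $k+1$ rotations, which act simply transitively on the first factor and trivially on the second. The space $M_k$ is a hyperplane complement in $\mathbb C^{k-2}$. Its homology is therefore free and lies in degrees $\le k-2$. ∎

We will use the following observation twice.

> $(*)$ Let $(N,\partial,\Delta)$ be a mixed complex with $H_j(N)=0$ for $j\ge m$. Then every $K$-cycle of degree $\ge m$ in $N[[\hbar]]$ is a $K$-boundary.

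Indeed, the constant term is a $\partial$-boundary. Subtract the corresponding $K$-boundary, divide by $\hbar$ (which raises the degree), and repeat.

### Classical brackets

These are symmetric elements $\ell_k\in P(k)$ of degree $2k-3$, for $k\ge2$, satisfying
$$
d\ell_k+\sum_{B\subset\{1,\dots,k\},\ 2\le|B|<k}\ell_{k-|B|+1}\circ_B\ell_{|B|}=0. \tag{1}
$$
For dBV algebras take $\ell_2=[\ ,\ ]$ and $\ell_k=0$ for $k>2$.

In the framed case they can be found in the unframed suboperad $C_*(D_2;R)$. Take for $\ell_2$ the symmetrization of a half-turn exchanging two disks. The group $\Sigma_k$ acts freely on $D_2(k)$, so the invariant chains compute the homology of the braid group $\mathrm{Br}_k$. This homology vanishes in degrees $\ge k$, and $H_2(\mathrm{Br}_3;R)=0$. For $k\ge3$, the sum in (1) is an invariant cycle of degree $2k-4$. It is therefore the boundary of an invariant chain, so $\ell_k$ exists.

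### Quantum brackets

Let $U$ be the free module on elements $u^{(j)}$ of degree $2j$, for $j\ge0$. Put
$$C(k)=P(k)\otimes U^{\otimes k}.$$
This is the multilinear part of the free $P$-algebra on the coefficients of $k$ series $u_l=\sum_j u_l^{(j)}\hbar^j$. Give it the differential $\partial$ determined by that of $P$ and by $(\partial+\hbar\Delta)u_l=0$.

By substitution of coefficients, an element of $G(k)=C(k)[[\hbar]]$ defines an $R$-multilinear operation on $W[[\hbar]]$, for every $P$-algebra $W$. Substitution also makes $(G,K)$ a dg operad, and it acts on $(W[[\hbar]],K)$.

*Quantum brackets* are symmetric elements $\ell_k^\hbar\in G(k)$ of degree $2k-3$ that satisfy (1) in $G$ and have constant term $\ell_k(u_1^{(0)},\dots,u_k^{(0)})$. For dBV algebras we take the $\hbar$-bilinear bracket. In the framed case we do not require $\hbar$-linearity.

**Lemma 2.** *In the framed case, any classical brackets extend to quantum brackets.*

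*Proof.* Filter $C(k)$ by the sum of the superscripts. The first page is $H_*(P(k))\otimes U^{\otimes k}$, with the Koszul differential of $\Delta_1,\dots,\Delta_k$. Since
$$H_*(P(k))=H_*(D_2(k))\otimes\Lambda[\Delta_1,\dots,\Delta_k],$$
the inclusion $C_*(D_2(k))\to C(k)$ is a quasi-isomorphism. Both sides are nonnegatively graded complexes of free $R[\Sigma_k]$-modules, so it is an equivariant homotopy equivalence. Hence $H_j(C(k)^{\Sigma_k})=0$ for $j\ge k$.

Suppose the quantum brackets are constructed below arity $k$. Let $z\in G(k)$ be the sum in (1) formed from them. It is an invariant cycle with constant term $-d\ell_k$. Thus $z+K\ell_k=\hbar z'$, where $z'$ is an invariant cycle of degree $2k-2\ge k$. By $(*)$, $z'=Kw$ with $w$ invariant. Put $\ell_k^\hbar=\ell_k-\hbar w$. ∎

Our results hold for every choice of classical and quantum brackets.

## 3. The universal obstruction is torsion

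Fix a set $S$ with $n\ge2$ elements. Let $W$ be a $P$-algebra, and let $\gamma_B\in W[[\hbar]]$ be even elements indexed by $\emptyset\ne B\subsetneq S$. For $T\subseteq S$ put
$$o_T(\gamma)=\sum_\pi\ell^\hbar_{|\pi|}(\gamma_B:B\in\pi),$$
summed over partitions of $T$ into at least two blocks. Summing the $L_\infty$ relations over these partitions gives the Bianchi identity
$$
Ko_T(\gamma)=-\sum_\pi\sum_{B\in\pi}\ell^\hbar_{|\pi|}\bigl(K\gamma_B+o_B(\gamma),\ (\gamma_{B'})_{B'\in\pi\setminus\{B\}}\bigr). \tag{2}
$$

Let $F$ be the free graded $P$-algebra on generators
$$u_B^{(j)}\quad(\emptyset\ne B\subsetneq S,\ j\ge0),\qquad \deg u_B^{(j)}=2(|B|-1+j).$$
Put $u_B=\sum_j u_B^{(j)}\hbar^j$. Define a derivation $\partial$ of $F$, compatible with the differential of $P$, by
$$(\partial+\hbar\Delta)u_B=-o_B(u).$$
Both sides have degree $2|B|-3$. Induction on $|B|$, using (2), gives $\partial^2=0$. By (2) again, $o_S(u)$ is a $K$-cycle of degree $2n-3$.

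**Lemma 3.** *There is $y\in F[[\hbar]]$ of degree $0$ with $Ky=\hbar^{n-1}o_S(u)$.*

*Proof.* Let $N\subset F$ be spanned by the elements $\mu(u_{B_1}^{(j_1)},\dots,u_{B_k}^{(j_k)})$, where $\mu\in P(k)$ and $\{B_1,\dots,B_k\}$ is a partition of $S$. Necessarily $k\ge2$. The module $N$ is stable under $\partial$ and $\Delta$, and $o_S(u)\in N[[\hbar]]$.

Filter $N$ by the number of blocks. The terms $o_B(u)$ in the differential increase this number. The blocks of a partition are distinct, so no coinvariants occur. Hence a partition with $k$ blocks contributes to the associated graded one copy of $C(k)$, shifted up by $2(n-k)$.

Consider the cyclic complex
$$N^{\mathrm{cyc}}=\bigl(N((\hbar))/\hbar N[[\hbar]],\,K\bigr),$$
and define $C(k)^{\mathrm{cyc}}$ likewise. Identifying $\hbar^{-j}$ with $u^{(j)}$ gives $C(k)^{\mathrm{cyc}}=P(k)\otimes U^{\otimes(k+1)}$. Filter this by the sum of the superscripts; the filtration is finite in each degree. The first page is the Koszul complex computing
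$$\operatorname{Tor}^{\Lambda[\Delta_0,\dots,\Delta_k]}\bigl(H_*(P(k)),R\bigr).$$
By Lemma 1, the homology of $C(k)^{\mathrm{cyc}}$ lies in degrees $\le k-2$. The same argument without $\Delta_0$ shows that the homology of $C(k)$ lies in degrees $\le k-1$. Adding the shift $2(n-k)$ and using $k\ge2$ gives
$$
H_j(N^{\mathrm{cyc}})=0\ \ (j\ge 2n-3),\qquad H_j(N)=0\ \ (j\ge 2n-2). \tag{3}
$$

By the first statement, the image of $o_S(u)$ in $N^{\mathrm{cyc}}$ is a boundary. So there are $w=\sum_{j\ge0}w_j\hbar^{-j}$ of degree $2n-2$ and $z\in N[[\hbar]]$ with
$$o_S(u)-Kw=\hbar z.$$
The element $w_j$ has degree $2n-2-2j$, so it vanishes for $j>n-1$. The series $z$ is a $K$-cycle of degree $2n-1$. By (3) and $(*)$, $z=Kw'$ with $w'\in N[[\hbar]]$. Take $y=\hbar^{n-1}(w+\hbar w')$. ∎

*Remark.* For dBV algebras one can take $y=\sum_\pi\hbar^{n-|\pi|}\prod_{B\in\pi}u_B$. This is a multilinear coefficient of Terilla's exponential. Lemma 3 supplies a substitute when that formula is unavailable.

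**Proposition 4.** *Let $2\le n\le r+1$. Suppose $K\gamma_B+o_B(\gamma)\equiv0\pmod{\hbar^{r+2-|B|}}$ for all $\emptyset\neq B\subsetneq S$. Then, for some $Y\in W[[\hbar]]$,*
$$\hbar^{n-1}o_S(\gamma)\equiv KY\pmod{\hbar^{r+1}}.$$

*Proof.* Let $\varphi\colon F\to W$ be the map of graded $P$-algebras sending $u_B^{(j)}$ to the coefficient of $\hbar^j$ in $\gamma_B$. Then $\varphi(o_T(u))=o_T(\gamma)$.

The hypothesis says that $Q\varphi=\varphi\partial$ on the generators with $j\le r+1-|B|$. These are exactly the generators of degree $\le2r$. As $P$ is nonnegatively graded, $Q\varphi=\varphi\partial$ on all elements of degree $\le2r$.

The coefficient of $\hbar^j$ in $y$ has degree $2j$. Hence $K\varphi(y)\equiv\varphi(Ky)\pmod{\hbar^{r+1}}$. Take $Y=\varphi(y)$. ∎

## 4. Proof of Theorem A

Choose a contraction: chain maps $i\colon H\to V$ and $q\colon V\to H$, and a homotopy $h$, with
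$$qi=1,\qquad 1-iq=Qh+hQ,\qquad hi=0,\quad qh=0,\quad h^2=0.$$
The perturbation lemma gives an $R[[\hbar]]$-linear contraction $(i_\hbar,q_\hbar,h_\hbar)$ of $(V[[\hbar]],K)$ onto $(H[[\hbar]],D)$. It reduces to $(i,q,h)$ modulo $\hbar$.

The map $i_\hbar$ identifies the two spectral sequences from the first page on. So the first nonzero $d_j$ is the first nonzero coefficient of $D$. Condition 1 is therefore equivalent to $D\equiv0\pmod{\hbar^{r+1}}$.

**2 implies 1.** By $(E_1)$, $Dq_\hbar f_1\equiv0\pmod{\hbar^{r+1}}$. The $\hbar$-linear extension of $q_\hbar f_1$ is the identity modulo $\hbar$, hence invertible. Thus $D\equiv0\pmod{\hbar^{r+1}}$.

**1 implies 2.** We have
$$
Kh_\hbar K=K-i_\hbar Dq_\hbar\equiv K\pmod{\hbar^{r+1}}. \tag{4}
$$
Define $f_1=i_\hbar$ and $f_n=-h_\hbar O_n$, where $O_n$ is the sum over partitions in $(E_n)$. These maps are even and symmetric, and they are defined on all of $H[[\hbar]]$. Equation $(E_1)$ holds because $Ki_\hbar=i_\hbar D$.

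Let $2\le n\le r+1$, and assume $(E_m)$ for $m<n$. Fix homogeneous $x_1,\dots,x_n$. To make everything even, put
$$W=V\otimes\bigotimes_{s=1}^nR[\varepsilon_s]/(\varepsilon_s^2),$$
where $\varepsilon_s$ has the parity of $x_s$. The elements $\gamma_B=f_{|B|}(x_s\varepsilon_s:s\in B)$ satisfy the hypothesis of Proposition 4. Taking the coefficient of $\varepsilon_1\cdots\varepsilon_n$ gives
$$\hbar^{n-1}O_n(x)\equiv KY\pmod{\hbar^{r+1}}$$
for some $Y\in V[[\hbar]]$. Apply $1-Kh_\hbar$ and use (4):
$$\hbar^{n-1}\bigl(O_n(x)+Kf_n(x)\bigr)\equiv0\pmod{\hbar^{r+1}}.$$
Dividing by $\hbar^{n-1}$ gives $(E_n)$.

**The remaining assertions.** Modulo $\hbar$, our recursion is the usual homotopy transfer recursion, and $m_n=q\,(O_n\bmod\hbar)$. For $n\le r+1$, equation $(E_n)$ shows that $O_n\bmod\hbar$ has $Q$-exact values. So $m_n=0$.

If $r=\infty$, then $D=0$. The equations $(E_n)$ say that $f$ is an $L_\infty$ morphism from the abelian algebra $H[[\hbar]]$ to $V[[\hbar]]$. Its linear term $i_\hbar$ is a quasi-isomorphism. Reducing modulo $\hbar$ gives the assertion for $V$. ∎

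## 5. Proof of Theorem B

In this section $V$ is cohomologically $\mathbb Z$-graded, with $|Q|=1$ and $|\Delta|=-1$. We assume that $H^2$ is free on $e_1,\dots,e_a$ and that $H^3$ is free of rank $b$.

Choose $\lambda_k\in P(k)$ with $\sum_{\sigma\in\Sigma_k}\sigma\lambda_k=\ell_k$. For dBV algebras, take $\lambda_2=\frac12\ell_2$ and $\lambda_k=0$ for $k>2$. In the framed case $\lambda_k$ exists over any ring, because $P(k)$ is $\Sigma_k$-free.

Put $\lambda(\Gamma)=\sum_k\lambda_k(\Gamma,\dots,\Gamma)$. The ordinary Maurer–Cartan equation is $Q\Gamma+\lambda(\Gamma)=0$. As usual, the Kuranishi series $\Gamma\in V^2[[t]]$ and the Kuranishi map $\kappa$ are defined by
$$
\Gamma=\sum_l t_l\,i(e_l)-h\lambda(\Gamma),\qquad \kappa=q\lambda(\Gamma)=\sum_\alpha\kappa_\alpha t^\alpha . \tag{5}
$$

### Necessity

Fix $\alpha$ with $|\alpha|=n\le r+1$. Split $\{1,\dots,n\}$ into sets $S_l$ of sizes $\alpha_l$. Substitute $t_l=\sum_{s\in S_l}\varepsilon_s$, where the $\varepsilon_s$ are even and square to zero. The coefficient of $\varepsilon_1\cdots\varepsilon_n$ in $\kappa$ is then $\alpha!\,\kappa_\alpha$.

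Write $\Gamma=\sum_B\gamma_B\varepsilon_B$. The coefficient of $\varepsilon_T$ in $\lambda(\Gamma)$ is a sum of values of the $\lambda_k$ over ordered partitions of $T$. It equals $\sum_\pi\ell_{|\pi|}(\gamma_B:B\in\pi)$, summed over unordered partitions. So (5) becomes the transfer recursion of §4 modulo $\hbar$. Therefore $\alpha!\,\kappa_\alpha=m_n(e^\alpha)$, and this vanishes by Theorem A.

### Sufficiency

We use a Chevalley–Eilenberg complex with some divided power variables. View $c_\alpha$ as a linear combination of odd variables $z_1,\dots,z_b$. Put
$$V=R[x_1,\dots,x_a]\otimes R\langle x_\alpha:|\alpha|\ge2\rangle\otimes\Lambda[y_\alpha:|\alpha|\ge2]\otimes\Lambda[z_1,\dots,z_b].$$
The second factor is a divided power algebra. The $x$'s have degree $2$, and the $y$'s and $z$'s have degree $3$. When $\alpha$ is the $l$-th unit vector, $x_\alpha$ means $x_l$. Write $\partial_\alpha=\partial/\partial x_\alpha$.

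For each $\alpha$ with $|\alpha|\ge2$, choose a decomposition $\alpha=\alpha'+\alpha''$ into nonzero multi-indices. Define
$$Q=\sum_{|\alpha|\ge2}y_\alpha\partial_\alpha,\qquad \Delta=\sum_{|\alpha|\ge2}(c_\alpha-y_\alpha)\,\partial_{\alpha'}\partial_{\alpha''}.$$
These sums are finite on each element. The $\partial_\alpha$ are commuting derivations, and their coefficients are linear in the exterior variables. Hence $V$ is a dBV algebra.

Each factor $R\langle x_\alpha\rangle\otimes\Lambda[y_\alpha]$ contracts onto $R$ by $y_\alpha x_\alpha^{[j]}\mapsto x_\alpha^{[j+1]}$. Order these factors, and let $h$ act on the first one in which a monomial is nonconstant. This splits $V$, with
$$H=R[x_1,\dots,x_a]\otimes\Lambda[z_1,\dots,z_b].$$

For $\Gamma=\sum s_\alpha x_\alpha$ we have
$$\tfrac12[\Gamma,\Gamma]=\sum_{|\alpha|\ge2}(c_\alpha-y_\alpha)s_{\alpha'}s_{\alpha''}.$$
So (5) gives $s_\alpha=s_{\alpha'}s_{\alpha''}$. Thus $s_\alpha=t^\alpha$ and $\kappa=f$.

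It remains to compute the spectral sequence. Put $\partial^\alpha=\prod_l(\partial/\partial x_l)^{\alpha_l}$. Define $\Phi\colon H[[\hbar]]\to V[[\hbar]]$ by
$$\Phi=\prod_{|\alpha|\ge2}\ \sum_{j\ge0}x_\alpha^{[j]}\bigl(\hbar^{|\alpha|-1}\partial^\alpha\bigr)^j .$$
Then $\partial_\alpha\Phi=\hbar^{|\alpha|-1}\Phi\,\partial^\alpha$ for every $\alpha\ne0$. The terms of $K\Phi$ containing $y_\alpha$ therefore cancel, and
$$K\Phi=\Phi D',\qquad D'=\sum_{|\alpha|\ge2}\hbar^{|\alpha|-1}c_\alpha\partial^\alpha .$$
Since $\Phi\equiv i\pmod\hbar$, the spectral sequences of $K$ and $D'$ agree from the first page on.

The operator $\partial^\alpha/\alpha!$ preserves $\mathbb Z[x_1,\dots,x_a]$. Hence $\alpha!\,c_\alpha=0$ implies $c_\alpha\partial^\alpha=0$. The hypothesis thus gives $D'\equiv0\pmod{\hbar^{r+1}}$, as required. ∎

*Example.* Take $f=t^p$ over a field of odd characteristic $p$. The spectral sequence degenerates. However, every Maurer–Cartan element $\sum s_\alpha x_\alpha$ has $s_1^p=0$, so no ordinary power series solution is tangent to $x_1$. Without divided powers, Terilla's theorem is false in characteristic $p$.

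## 6. Proof of Theorem C

Let $\Bbbk$ be a field, and let $\mathcal L$ be the operad of Lie algebras with bracket of homological degree $1$. In [CH], an $\mathcal L$-algebra is *quasi-abelian* if its structure map factors, up to homotopy, through the initial operad. As they do, we compute homotopy classes in the model category of dg operads.

**Proposition 5.** *Let $O$ be a dg operad over $\Bbbk$ with $H_j(O(n))=0$ for all $n\ge2$ and $j\ge2n-3$. In the homotopy category there is exactly one map $\mathcal L\to O$.*

*Proof.* The map through the initial operad exists, so we need only prove uniqueness. We build a cofibrant model $E\to\mathcal L$ whose generators in arity $n$ are free $\Bbbk[\Sigma_n]$-modules in degrees $\ge2n-3$.

Start with the initial operad. Suppose $E^{<n}\to\mathcal L$ has been built, has generators only in arities $2,\dots,n-1$, and is a quasi-isomorphism below arity $n$. Let $Z$ be the cone of $E^{<n}(n)\to\mathcal L(n)$.

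Consider the operadic bar construction $\mathbf B$ in arity $n$. The one-vertex trees form a subcomplex. The quotient is filtered by tensor products of components of smaller arity. Hence $Z$, shifted up by one, is quasi-isomorphic to the cone of
$$\mathbf BE^{<n}(n)\to\mathbf B\mathcal L(n).$$
The source is acyclic, since the bar construction of a quasi-free operad computes the homology of its generators. The target has homology only in degree $2n-2$, since the Lie operad is Koszul over every field. For both facts see [F].

So $Z$ has homology only in degree $2n-3$. Choose a free $\Bbbk[\Sigma_n]$-resolution $X\to Z$ lying in degrees $\ge2n-3$. Its two components give an attaching map for $X$ and an extension of the map to $\mathcal L$. Adjoining $X$ as generators makes the map a quasi-isomorphism in arity $n$. This constructs $E$.

Given two maps $E\to O$, build a right homotopy one generator at a time. The generators are free over the symmetric groups. So the obstruction for a generator of arity $n$ and degree $j$ lies in $H_j(O(n))$, which is zero. ∎

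Now let $V$ be as in Theorem C. By [CH, Theorem 4.3], which rests on Drummond-Cole's theorem [DC] and holds over any field, the structure map of $V$ factors through the operad
$$O(n)=C_*(\overline{\mathcal M}_{0,n+1};\Bbbk).$$
The manifold $\overline{\mathcal M}_{0,n+1}$ has real dimension $2n-4$. Proposition 5 therefore shows that $V$ is quasi-abelian.

Take homotopy fixed points as in the proof of [CH, Theorem 1.2]; that step does not use the characteristic. The Lie structure on $V^{hS^1}$ then factors through $O^{hS^1}$. Homotopy limits preserve upper bounds on homological degree, so Proposition 5 applies again. ∎

We make no claim about the full gravity structure in characteristic $p$.

## 7. Proof of Theorem D

Let $\Bbbk$ have characteristic zero, and let $t=(t_1,\dots,t_a)$ be coordinates on $H^{\mathrm{even}}$. Formula (5) defines a Kuranishi map $\kappa$ with values in $H^{\mathrm{odd}}$. Let $\rho$ be the rank of
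$$D\colon H^{\mathrm{even}}[[\hbar]]\to H^{\mathrm{odd}}[[\hbar]].$$
By Smith normal form, $\rho$ is the sum of the ranks of the even-to-odd differentials $d_j$, each counted in one column. We must prove
$$\dim\Bbbk[[t]]/(\kappa)\ge a-\rho.$$

Homotopy transfer over the $\mathbb Q$-algebra $\Bbbk[[\hbar]]$ gives an $L_\infty$ structure on $H[[\hbar]]$ with differential $D$. It also gives an $L_\infty$ morphism $\Pi\colon V[[\hbar]]\to H[[\hbar]]$ with linear term $q_\hbar$ [Be]. Let $\kappa^\hbar(t)=Dt+\cdots$ be the Maurer–Cartan series of the transferred structure, and put
$$A=\Bbbk[[\hbar,t]]/(\kappa^\hbar).$$
Then $A/\hbar A=\Bbbk[[t]]/(\kappa)$.

Choose a basis $v_1,\dots,v_{a-\rho}$ of the even part of $\ker D$. With new even variables $s_l$, put
$$\Gamma=\hbar\log\Bigl(1+\sum_l s_l\,i_\hbar(v_l)\Bigr).$$
Then $e^{\Gamma/\hbar}$ is $K$-closed. By the identity $\hbar K(e^{\Gamma/\hbar})=e^{\Gamma/\hbar}(K\Gamma+\frac12[\Gamma,\Gamma])$ from [T], $\Gamma$ solves the quantum master equation. Its image under $\Pi$ defines a continuous $\Bbbk[[\hbar]]$-algebra map
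$$A\to\Bbbk[[\hbar,s]],\qquad t\mapsto\hbar\sum_l s_lv_l+O(s^2).$$

Let $\mathfrak p=(t)\subset A$, so that $A/\mathfrak p=\Bbbk[[\hbar]]$. The completion of $A_{\mathfrak p}$ is $\Bbbk((\hbar))[[t]]/(\kappa^\hbar)$. It surjects onto $\Bbbk((\hbar))[[s]]$, because the $v_l$ are linearly independent. So $\mathfrak p$ has height at least $a-\rho$, and $\dim A\ge a-\rho+1$. Krull's principal ideal theorem gives $\dim A/\hbar A\ge a-\rho$.

For sharpness, let $V$ have basis $1,x,x^2,y$, with $x$ even, $y$ odd and $x^3=xy=0$. Put $Q=0$ and $\Delta(x^2)=y$, and let $\Delta$ kill the other basis elements. The only nonzero bracket of basis elements is $[x,x]=y$, and this bracket is a biderivation. Here $\rho=1$ and $\kappa=\frac12t_x^2\,y$, so the codimension is $1$. A direct product of $\rho$ copies gives equality for each $\rho\ge1$. For $\rho=0$ equality is automatic. ∎
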